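\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\renewcommand\L{\operatorname{L}}
\newcommand\Var{\operatorname{Var}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\io{\mbox{\rm\ i.o.}}
\newcommand\Lcto{\overset{\mathcal L}{\longrightarrow}}
\newcommand\tW{\widetilde W}
\newcommand\item{}
\newcommand\head[2]{\par\smallskip\noindent{\rm (#1)~\underline{#2}:}\ }

\title{Exact Boundaries for the Pareto Record Frontier}
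\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n$ be the Pareto record frontier of $n$ i.i.d.\ observations in dimension $d\ge2$ with independent Exponential$(1)$ coordinates. Let $F_n^-$ and $F_n^+$ be the smallest and largest coordinate-sums on $F_n$, and let $W_n=F_n^+-F_n^-$ be its width. Fill and Naiman proved that $W_n/\ln\ln n$ almost surely has $\liminf$ $d-1$ and $\limsup$ $d$. We give series tests that decide, for every nondecreasing boundary, whether $F^-$ or $W$ lies above it, or below it, infinitely often. In particular, almost surely, the set of limit points of $F_n^--\ln n+\ln\ln\ln n$ is $[-\ln d,-\ln(d-1)]$, and
\[
\liminf\,[W_n-(d-1)\ln\ln n]=-\ln((d-2)!),\qquad
\limsup\frac{W_n-d\ln\ln n}{\ln\ln\ln n}=2 .
\]
We show too that $F_n^-$ has Gumbel fluctuations, asymptotically independent of those of $F_n^+$. Finally, we prove the conjectured strong law for the number of current records and describe the width when time is counted in records.
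\end{abstract}

\maketitle

\section{Introduction, background, and main results}\label{S:intro}

The frontier of a multivariate sample separates the points that would set a new Pareto record from those that would not. Fill and Naiman~\cite{FN} located it between two parallel hyperplanes. The position of the outer hyperplane is a maximum of i.i.d.\ variables and is well understood. This paper determines the behavior of the inner one, and of the distance between the two.

{\bf Notation:\ }We write $\L=\ln$, and $\L_k$ for its $k$th iterate. For $x,y\in\R^d$ we put $x_+:=\sum_jx_j$, and we write $x\prec y$ (respectively, $x\le y$) if $x_j<y_j$ (resp., $x_j\le y_j$) for all~$j$. Let $O_x:=\{y:y\succ x\}$. The letter $G$ stands for a standard Gumbel variable. The dimension $d\ge2$ is fixed.

\subsection{Pareto records and the frontier}

Let $X^{(1)},X^{(2)},\dots$ be independent copies of a vector $X$ whose $d$ coordinates are independent Exponential$(1)$ variables.

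\begin{definition}
(a)~For $k\le n$, the observation $X^{(k)}$ is a \emph{current record} at time~$n$ if $X^{(k)}\not\prec X^{(i)}$ for all $i\le n$. It is a \emph{record} if it is a current record at time~$k$. We write $r_n$ for the number of current records at time~$n$, and $R_n$ for the number of records up to time~$n$.

(b)~The \emph{frontier} $F_n$ is the boundary, relative to the closed positive orthant, of $\{x\ge0:x\not\prec X^{(i)}\text{ for all }i\le n\}$. We set
\[
F_n^-:=\min_{x\in F_n}x_+,\qquad F_n^+:=\max_{x\in F_n}x_+,\qquad W_n:=F_n^+-F_n^- .
\]
\end{definition}

By \cite[Lemma~1.6 and (3.1)]{FN}, $F_n^+=\max_{i\le n}X^{(i)}_+$, and for $b\ge0$
\begin{equation}\label{empty}
\{F_n^-\le b\}=\bigcup_{x\ge0:\,x_+=b}\{X^{(i)}\notin O_x\text{ for all }i\le n\}.
\end{equation}
So $F_n^\pm$ are nondecreasing in~$n$ and in each coordinate of each observation. By Harris's inequality~\cite{Harris}, for any times $s,t$ and levels $b,b'$,
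\begin{equation}\label{harris}
\P(F_t^->b,\ F_s^+\le b')\le\P(F_t^->b)\,\P(F_s^+\le b').
\end{equation}
It is often convenient to replace $F_n^-$ by
\[
M_n:=n\exp(-F_n^-).
\]
After the map $x_j\mapsto e^{-x_j}$, the ratio $M_n/n$ is the largest volume of an empty box anchored at the origin among $n$ uniform points in the unit cube.

\subsection{Earlier work}

For $F^+$, classical theory (Kiefer~\cite{Kiefer}; see \cite[Theorem~1.6]{FNS}) gives
\[
G_n^+:=F_n^+-[\L n+(d-1)\L_2n-\L((d-1)!)]\Lcto G
\]
and, for ultimately nondecreasing $b_n\to\infty$,
\begin{equation}\label{kiefer}
\P(F_n^+>b_n\io)=1\text{ or }0\text{ according as }\textstyle\sum b_n^{d-1}e^{-b_n}=\infty\text{ or }<\infty.
\end{equation}
Fill and Naiman \cite[Theorems~1.12 and~1.14]{FN} showed that $F_n^-=\L n+o(\L_2n)$ a.s. They deduced their main theorem: $W_n/\L_2n\to d-1$ in probability, with almost sure $\liminf$ $d-1$ and $\limsup$ $d$. The best results on $F^-$ known to us are those of Fill, Naiman, and Sun \cite[Theorem~1.8]{FNS}. With $D_n:=F_n^--\L n+\L_3n$, they proved that $D_n=-\L(d-1)+O_p(\L_3n/\L_2n)$ and that, almost surely,
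\begin{equation}\label{old}
\liminf D_n\ge-\L d-\L2,\qquad \limsup D_n\le-\L(d-2)+\L2\quad(d\ge3).
\end{equation}
For $d=2$ they left open any improvement of the almost sure upper bound $F_n^-\le\L n+o(\L_2n)$. Recently Fill~\cite{Fill} proved a Gumbel limit theorem for a related but larger quantity, the smallest coordinate-sum $\widehat F_n^-$ of a current record.

\subsection{Main results}

Let $Q(y):=\P(X_+>y)$, so that $Q(y)=e^{-y}\sum_{j<d}y^j/j!$ for $y\ge0$. Define
\[
\gl(t,b):=(\L t)^{d-1}\,Q(te^{-b}),\qquad \kappa_d:=\L\frac{(d-1)^{d-1}}{(d-1)!}.
\]

\begin{theorem}\label{T:-}
Let $(b_n)$ be ultimately nondecreasing, and put $\gl_n:=\gl(n,b_n)$.
\head{a}{Typical behavior of $(F^-,F^+)$}
\[
\sup_{b,b'\in\R}\left|\P(F_n^->b,\ F_n^+\le b')-e^{-\gl(n,b)-nQ(b')}\right|=O(1/\L_2n).
\]
\head{b}{Top boundaries for $F^-$} $\P(F_n^->b_n\io)$ is $1$ or $0$ according as
\[
\sum_n\frac{\L_2n}{n}\,(1+\gl_n)\,e^{-\gl_n}\quad\text{diverges or converges.}
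\]
\head{c}{Bottom boundaries for $F^-$} $\P(F_n^-\le b_n\io)$ is $1$ or $0$ according as
\[
\sum_n\frac{\L_2n}{n}\,\gl_n\quad\text{diverges or converges.}
\]
\end{theorem}

\begin{corollary}\label{C:-}
\head{a}{Typical behavior of $F^-$} Jointly with $G_n^+\Lcto G$, and with an independent limit,
\[
(d-1)(\L_2n)\,[\L n-\L_3n-\L(d-1)-F_n^-]-(d-1)\L_3n-\kappa_d\Lcto G .
\]
\head{b}{Almost sure behavior of $F^-$} Almost surely,
\[
\liminf\,[M_n-(d-1)\L_2n-(d-2)\L_3n]=\kappa_d,\qquad
\limsup\frac{M_n-d\L_2n}{\L_3n}=d+1,
\]
and the set of limit points of $F_n^--\L n+\L_3n$ is $[-\L d,\,-\L(d-1)]$.
\end{corollary}

\begin{remark}
(a)~Monotonicity of $(b_n)$ costs no generality. Since $F_n^-\uparrow\infty$ a.s., replacing an arbitrary sequence by $\inf_{k\ge n}b_k$ in Theorem~\ref{T:-}(b), or by $\max_{k\le n}b_k$ in Theorem~\ref{T:-}(c), changes the event by a null set.

(b)~Corollary~\ref{C:-}(b) replaces the bounds~\eqref{old} by exact values, and it includes $d=2$. Comparing Corollary~\ref{C:-}(a) with~\cite{Fill} shows that $F^-$ and $\widehat F^-$ need different centerings: $\widehat F_n^--F_n^-\sim\L_3n/\L_2n$ in probability.
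\end{remark}

For the width, define
\[
\mu(n,w):=\frac{(\L n)^{d-1}(\L_2n+\L_3n)}{(d-2)!}\,e^{-w}.
\]

\begin{theorem}\label{T:W}
Let $(w_n)$ be ultimately nondecreasing.
\head{a}{Typical behavior of $W$}
\[
W_n-[(d-1)\L_2n+\L_3n-\L((d-2)!)]\Lcto G.
\]
\head{b}{Top boundaries for $W$} $\P(W_n>w_n\io)$ is $1$ or $0$ according as
\[
\sum_n\frac{\L_2n}{n}\,(\L n)^{d-1}e^{-w_n}\quad\text{diverges or converges.}
\]
\head{c}{Bottom boundaries for $W$} $\P(W_n\le w_n\io)$ is $1$ or $0$ according as
\[
\sum_n\frac{\L_2n}{n}\,e^{-\mu(n,w_n)}\quad\text{diverges or converges.}
\]
\end{theorem}

\begin{corollary}\label{C:W}
Almost surely,
\[
\limsup\frac{W_n-d\L_2n}{\L_3n}=2,\qquad
\liminf\frac{W_n-(d-1)\L_2n+\L((d-2)!)}{\L_3n/\L_2n}=-1 .
\]
\end{corollary}

\begin{remark}
Theorem~\ref{T:W}(a), and Theorem~\ref{T:W}(b) for $d\ge3$, can also be read off from~\cite{FNS} and the results for $F^+$. Part~(c) is different in kind, since its proof uses the joint law of $F^-$ and $F^+$ on events of probability about $1/\L n$.
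\end{remark}

\subsection{Outline of paper}

Section~\ref{S:bounds} estimates $\P(F_t^->b)$ within a constant factor, even when it is as small as a power of $1/\L t$, and gives companion estimates involving $F^+$ or a second time. Theorem~\ref{T:-} is proved in Section~\ref{S:-} and Theorem~\ref{T:W} in Section~\ref{S:W}. Section~\ref{S:counts} proves the strong law for $r_n$ conjectured in~\cite{FN}, and Section~\ref{S:time} treats records-time.

Several tools are borrowed. Generators come from~\cite{FNgen}, and their first moment was applied to $F^-$ in~\cite{FNS}; they are the maximal empty orthants counted in~\cite{DJ}. Rounding orthants to a grid is the idea of \cite[Lemma~3.1]{FN}. Poissonization and truncation are used much as in~\cite{Bai,Fill}. Our models for the results are the Robbins--Siegmund--Klass test for partial maxima~\cite{Klass} and the laws for maximal spacings in \cite{Deheuvels,Devroye,Janson}.

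\section{Stochastic bounds on $F^-$}\label{S:bounds}

\subsection{Conventions and Poissonization}

Let $\gL$ be a large parameter, and set $h:=\L\gL$ and $\ell:=h^2$. Positive constants $c,C$, and implied constants, depend only on~$d$ and may change from line to line. For real $t\ge1$ put $F_t:=F_{\lfloor t\rfloor}$. We say that a time $t$ is \emph{in range} if $|\L t-\gL|\le(d+3)h$. A pair $(t,b)$ is \emph{admissible} if $t$ is in range and
\[
h/2\le te^{-b}\le(d+3)h .
\]
In that case $|b-\gL|\le(d+4)h$.

We use the elementary facts that, for $y>0$ and $\delta\ge0$,
\begin{equation}\label{Q}
Q(y)=(1+O(1/y))\frac{y^{d-1}e^{-y}}{(d-1)!},\qquad
e^{-\delta}\le\frac{Q(y+\delta)}{Q(y)}\le e^{-\delta/2},
\end{equation}
where the expansion and the last inequality are for $y\ge2(d-1)$. For $t$ in range, $\gl(t,b)$ increases with~$b$. It exceeds $c\gL^{1/2}$ when $te^{-b}=h/2$, and is below $\gL^{-3}$ when $te^{-b}=(d+3)h$. Hence $(t,b)$ is admissible whenever $\gL^{-3}\le\gl(t,b)\le4h$. Also, if $s\le t\le se^{2/h}$ are in range, then for every~$b$
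\begin{equation}\label{reg}
\gl(s,b)\le e^{Ch\L(t/s)}\gl(t,b)+\gL^{-3}.
\end{equation}
Indeed, either $se^{-b}>(d+3)h$ and $\gl(s,b)\le\gL^{-3}$, or else $(t-s)e^{-b}\le Ch\L(t/s)$ and \eqref{Q} applies.

Take a Poisson process on $\R^d\times(0,\infty)$ with intensity $e^{-y_+}dy\,dt$, and let $\Pi_t\subset\R^d$ consist of the points that have arrived by time~$t$. The \emph{mass} of a set is its expected number of points. At time~$t$ the orthant $O_x$ has mass $te^{-x_+}$, for every $x\in\R^d$. We take the observations $X^{(i)}$ to be the successive arrivals in $O_0$. Their number $\nu_t$ by time~$t$ is Poisson$(t)$, so $\P(|\nu_t-t|>t^{2/3})\le t^{-1/3}$. The $n$th observation is a record with probability $\E r_n/n=O((\L n)^{d-1}/n)$; see~\cite{Bai}. Since the frontier moves only at records,
\begin{equation}\label{depo}
\P(F_t\ne F_{\nu_t})=O(t^{-1/4}).
\end{equation}

\subsection{Two local lemmas}

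Let $\pi x:=(x_1,\dots,x_{d-1})$, and let $D\subset\R^{d-1}$ be a closed axis-parallel cube of side~$\ell$. A \emph{witness} for $(t,b)$ over $D$ is a point $x$ with $\pi x\in D$, $x_+=b$, and $\Pi_t\cap O_x=\emptyset$. Let $B(t,b)$ be the event that there is a witness, and let $p(t,b)$ be its probability. The intensity is invariant under translations with coordinate-sum zero, so the joint law of these events does not depend on the position of~$D$.

\begin{lemma}[\underline{one time}]\label{L:one}
For admissible $(t,b)$, with $v:=te^{-b}$,
\[
p(t,b)=(1+O(1/h))\,(d-1)!\,\ell^{d-1}Q(v).
\]
\end{lemma}

\begin{proof}
Call $g\in\R^d$ a \emph{generator} if $\Pi_t\cap O_g=\emptyset$ and, for each~$j$, there is a point $Y^{(j)}\in\Pi_t$ with $Y^{(j)}_j=g_j$ and $Y^{(j)}_i>g_i$ for $i\ne j$. Almost surely these points are unique. Almost surely, too, every orthant contains finitely many points of $\Pi_t$, and every set $\{y:y_i>x_i\text{ for }i\ne j\}$ contains infinitely many. So if $O_x$ is empty, lowering the coordinates of $x$ in turn until a point is met produces a generator $g\le x$. No orthant strictly containing that of a generator is empty, because it contains some $Y^{(j)}$.

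Write $u:=te^{-g_+}$ and $E_{ji}:=Y^{(j)}_i-g_i$ for $i\ne j$. By the multivariate Mecke equation \cite[Theorem~4.4]{LP}, the generators have intensity
\begin{equation}\label{mecke}
u^de^{-u}\,dg=u^{d-1}e^{-u}\,du\,d(\pi g).
\end{equation}
Moreover, under the Palm law at $g$ the configuration is $\Pi_t\setminus O_g$ together with the points $Y^{(j)}$, where the $E_{ji}$ are Exponential$(1)$ variables independent of each other and of $\Pi_t$.

\emph{Upper bound.} A generator $g$ below a witness has $u\ge v$ and $\pi g\in D-[0,\L(u/v)]^{d-1}$. Hence
\[
p(t,b)\le\int_v^\infty(\ell+\L(u/v))^{d-1}u^{d-1}e^{-u}\,du\le(1+C/\ell)\,\ell^{d-1}(d-1)!\,Q(v).
\]

\emph{Lower bound.} Call a generator $g$ with $\pi g\in D$ and $g_+\le b$ \emph{lowest} if no other generator $\tilde g$ has $\pi\tilde g\in D$ and $\tilde g_+\le g_+$. There is at most one lowest generator, and its existence implies $B(t,b)$. By~\eqref{mecke}, it suffices to show that for $\pi g\in D$ and $u\ge v$ the Palm probability that $g$ is not lowest is $O(1/h)$.

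Suppose such a $\tilde g$ exists. Raising its last coordinate gives a point $x\ne g$ with $\pi x\in D$, $x_+=g_+$, and $O_x$ empty. Let $\delta:=\max_i(x_i-g_i)>0$. For some $j$ we have $g_j-x_j\ge\delta/d$. Since $Y^{(j)}\notin O_x$, some $i\ne j$ has $E_{ji}\le x_i-g_i$. Thus $\delta\ge\eps:=\min_{i\ne j}E_{ji}$, the minimum being over all pairs.

If $2^{-k-1}<\delta\le2^{-k}$ with $k\ge0$, then $\eps\le2^{-k}$, and for some $j$ the slab
\[
\{y:\ g_j-2^{-k-1}/d<y_j<g_j,\ \ y_i>g_i+1\text{ for }i\ne j\}
\]
is empty. This slab is disjoint from $O_g$ and has mass at least $cu2^{-k}$. So the case $\delta\le1$ has probability at most $C\sum_{k\ge0}2^{-k}\exp(-cu2^{-k})\le C/u$.

If $\delta>1$, round $x$ up to a point $z$ of the grid $g+(2d)^{-1}\Z^d$. There are $O(\ell^{d-1})$ possibilities for~$z$. The set $O_z\setminus O_g$ is empty and has mass at least $(e^{-1/2}-e^{-1})u$. So this case has probability $O(\ell^{d-1}e^{-cu})$. Both bounds are $O(1/h)$, since $u\ge h/2$.
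\end{proof}

Put $c_0:=e^{-d}/2$ and $\theta(s,t):=\exp(-c_0h\,|\L(t/s)|)$.

\begin{lemma}[\underline{two times}]\label{L:two}
If $(s,a)$ and $(t,b)$ are admissible and $s\le t$, then
\[
\P(B(s,a)\cap B(t,b))\le\theta(s,t)\,p(s,a)+\gL^{-1/4}p(t,b).
\]
\end{lemma}

\begin{proof}
Let $u:=se^{-a}$, $v:=te^{-b}$, and $\mathbf 1:=(1,\dots,1)$. On $B(s,a)$, let $x$ be the lexicographically first member of the compact set of witnesses. Given $\Pi_s$, the chance that no point arrives in $O_{x+\mathbf 1}$ during $(s,t]$ is $\exp(-e^{-d}u(t/s-1))\le\theta(s,t)$. This accounts for the first term.

If a point does arrive there, then any witness $y$ for $(t,b)$ has $y_i>x_i+1$ for some~$i$. Round $x$ and $y$ up to points $\bar x$ and $\bar y$ of $h^{-1}\Z^d$. The space-time sets $O_{\bar x}\times(0,s]$ and $O_{\bar y}\times(0,t]$ are empty. Their masses are at least $u-C$ and $v-C$, and their intersection has mass at most $u/e$. There are at most $h^C$ possible pairs $(\bar x,\bar y)$, so this case has probability at most $Ch^Ce^{-v-(1-1/e)u}$. That is at most $\gL^{-1/4}p(t,b)$, because $u\ge h/2$, $(1-1/e)/2>1/4$, and $p(t,b)\ge e^{-v}$.
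\end{proof}

\subsection{From cubes to the frontier}

Let $N:=\gL^{d-1}/((d-1)!\,\ell^{d-1})$. By Lemma~\ref{L:one}, for admissible $(t,b)$,
\begin{equation}\label{Np}
Np(t,b)=(1+O(1/h))\,\gl(t,b)\qquad\text{and}\qquad p(t,b)=O(1/h).
\end{equation}

\begin{lemma}\label{L:prod}
Given at most $h^3$ admissible pairs $(t_k,b_k)$, let $q:=\P(\bigcup_kB(t_k,b_k))$. Then
\[
\P(F^-_{t_k}>b_k\text{ for all }k)\le e^{-(1-C/h)Nq}+C\gL^{-7}.
\]
\end{lemma}

\begin{proof}
By~\eqref{depo} we may replace each $F_t$ by $F_{\nu_t}$. Delete all Poisson points with $y_+>b^*:=\gL+(2d+9)h$. The probability that a point of $O_0$ arriving by time $\max_kt_k$ is deleted is at most $e^\gL\gL^{d+3}Q(b^*)=O(\gL^{-7})$.

In the simplex $\{z\in\R^{d-1}:z\ge0,\ z_+\le\gL-(d+4)h\}$ place a lattice array of cubes of side~$\ell$, separated by gaps of width $(3d+13)h$. There is room for $(1-O(1/h))N$ cubes. A witness over any of them is nonnegative, so by~\eqref{empty} it forces $F^-_{\nu_{t_k}}\le b_k$ for the corresponding~$k$.

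If $x_+=b_k$ and $y\in O_x$ is not deleted, then $0<y_i-x_i<(3d+13)h$ for all~$i$. Thus, after the deletion, the cubes have witnesses independently of one another. Deletion destroys no witness, so each cube has a witness for some $k$ with probability at least~$q$. The lemma follows.
\end{proof}

\begin{proposition}\label{P:main}
Let $(t,b)$ be admissible, and put $\gl:=\gl(t,b)$.

{\rm (a)} $\P(F_t^->b)\le e^{-(1-C/h)\gl}+C\gL^{-7}$.

{\rm (b)} If $b+h/4\le b'\le\infty$, then
\[
\P(F_t^->b,\ F_t^+\le b')\ge e^{-(1+C/h)\gl-tQ(b')}-C\gL^{-7}.
\]

{\rm (c)} If $(s,a)$ is also admissible and $s\le t$, then
\[
\P(F_s^->a,\ F_t^->b)\le\exp\{-(1-C/h)[(1-\theta(s,t))\gl(s,a)+\gl]\}+C\gL^{-7}.
\]
\end{proposition}

\begin{proof}
Part~(a) follows from Lemma~\ref{L:prod} and~\eqref{Np}. So does part~(c), because Lemma~\ref{L:two} gives $q\ge(1-\theta(s,t))p(s,a)+(1-\gL^{-1/4})p(t,b)$.

For~(b), again use~\eqref{depo}. Let $\Pi':=\Pi_t\cap\{y_+\le b'\}$, and let $p'$ be the probability that $\Pi'$ has a witness at level $b$ over~$D$. The points $y$ with $y_+>b'$ that lie in some $O_x$ with $\pi x\in D$ and $x_+=b$ form a set of mass
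\[
\eta\le te^{-b}\int_{h/4}^\infty(\ell+z)^{d-1}e^{-z}\,dz=O(1/h).
\]
If $\Pi'$ has a witness and this set is empty, then $\Pi_t$ has a witness. By independence, $p'\le e^\eta p(t,b)$.

Cover $\{z\in\R^{d-1}:z\ge0,\ z_+\le b\}$ by $N'=(1+O(1/h))N$ cubes. Having no witness over a cube is an increasing event. By the Harris--FKG inequality for Poisson processes \cite[Theorem~20.4]{LP} and~\eqref{Np}, with probability at least $(1-p')^{N'}\ge e^{-(1+C/h)\gl}$ the process $\Pi'$ has no witness over any of these cubes. Independently, with probability $e^{-tQ(b')}$, no point of $\Pi_t\cap O_0$ has $y_+>b'$. When both events occur, $F_{\nu_t}^->b$ and $F_{\nu_t}^+\le b'$.
\end{proof}

\begin{corollary}\label{C:bounds}
Let $t$ be in range, let $b\in\R$, and put $\gl:=\gl(t,b)$. Then
\[
\P(F_t^->b)\le Ce^{-\min(\gl,4h)},\qquad \P(F_t^-\le b)\le C(\gl+\gL^{-3}).
\]
Also $\P(F_t^->b)\ge ce^{-\gl}$ if $\gl\le4h$, and $\P(F_t^-\le b)\ge c$ if $\gl\ge1$.
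\end{corollary}

\begin{proof}
For $\gL^{-3}\le\gl\le4h$ use Proposition~\ref{P:main}(a)--(b) with $b'=\infty$. The other cases follow by monotonicity in~$b$.
\end{proof}

\section{The process $F^-$}\label{S:-}

\subsection{Typical behavior}

\begin{proof}[Proof of Theorem~\ref{T:-}{\rm (a)}]
Take $\gL=\L n$, and first let $(n,b)$ be admissible. Note that $\sup_{x\ge0}|e^{-(1\pm C/h)x}-e^{-x}|=O(1/h)$. The upper bound then follows from~\eqref{harris}, Proposition~\ref{P:main}(a), and $\P(F_n^+\le b')\le e^{-nQ(b')}$. The lower bound follows from Proposition~\ref{P:main}(b) if $b'\ge b+h/4$. It is trivial otherwise, since then $nQ(b')\ge c\gL^{3/4}$.

For $b$ above the admissible interval, both terms in the theorem are $O(1/h)$. For $b$ below it, raising $b$ to the left endpoint changes each term by $O(\gL^{-3})$, by Corollary~\ref{C:bounds}.
\end{proof}

\subsection{Reduction to windows}

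Let $n_m:=(m!)^{d+1}$ and $I_m:=[n_m,n_{m+1}]$.

\begin{lemma}\label{L:window}
Let $A_n$ be an event determined by $F_n$, and let $E_m:=\bigcup_{n\in I_m}A_n$. Then $\P(A_n\io)$ is $1$ or $0$ according as $\sum\P(E_m)$ diverges or converges.
\end{lemma}

\begin{proof}
Define $E_m'$ like $E_m$, but with the first $n_{m-1}$ observations discarded. The two events agree unless one of those observations is a current record at time~$n_m$. This has probability at most $(n_{m-1}/n_m)\E r_{n_m}=O(m^{-2}(\L m)^{d-1})$, which is summable. The events $E_m'$ with $m$ even are independent, as are those with $m$ odd. Now apply the Borel--Cantelli lemmas.
\end{proof}

When working in $I_m$ we always take $\gL=\L n_m\sim(d+1)m\L m$. Then $\L(n_{m+1}/n_m)\sim(d+1)h$, so all times within a factor $e$ of $I_m$ are in range. We use the clock $\tau:=h\L t$, in which $I_m$ has length of order $h^2$. We also fix a grid
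\begin{equation}\label{grid}
n_m=t_0<\dots<t_r=n_{m+1},\qquad 1/h\le\L(t_k/t_{k-1})\le2/h,\qquad r\asymp h^2.
\end{equation}

Put $b_t:=b_{\lfloor t\rfloor}$ and $\gl_t:=\gl(t,b_t)$. Since $Q(y)$ and $yQ'(y)$ are bounded, $|\gl_t-\gl_n|=O((\L n)^{d-1}/n)$ for $n\le t<n+1$. Hence the series in parts~(b) and~(c) of Theorem~\ref{T:-} converge or diverge with $\sum_mS_m$, where
\[
S_m:=\int_{I_m}f(\gl_t)\,d\tau,
\]
with $f(x)=(1+x)e^{-x}$ for~(b) and $f(x)=x$ for~(c).

\subsection{Top boundaries}

\begin{proof}[Proof of Theorem~\ref{T:-}{\rm (b)}]
Let $E_m:=\{F_t^->b_t\text{ for some }t\in I_m\}$. By Lemma~\ref{L:window} it is enough to show that
\begin{equation}\label{top}
c\min(1,S_m)-O(m^{-2})\le\P(E_m)\le C(S_{m-1}+S_m)+O(m^{-2}).
\end{equation}

\emph{Upper bound.} Let $J:=\lceil3h\rceil$. Give $t\in I_m$ the \emph{class} $\min(\lfloor\gl_t\rfloor+1,J)$. For each $j\le J$, cut the time axis into \emph{$j$-cells} of $\tau$-length $1/j$. Mark a $j$-cell if it contains a time of class~$j$.

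In a marked cell with right endpoint $t^*$, choose a time $t$ of class $j$ with $b_t$ smallest. If $F_s^->b_s$ at some time $s$ of class $j$ in the cell, then $F_{t^*}^->b_t$. By~\eqref{reg}, $\gl(t^*,b_t)\ge j-C$. So this event has probability at most $Ce^{-j}$, by Corollary~\ref{C:bounds}. The $O(h^3)$ marked $J$-cells therefore contribute $O(h^3\gL^{-3})=O(m^{-2})$ to $\P(E_m)$.

Now let $j<J$. For every $s$ in the cell preceding a marked $j$-cell, \eqref{reg} gives $\gl_s\le\gl(s,b_t)\le j+C$. So the number of marked $j$-cells is at most $j\int1\{\gl_s\le j+C\}\,d\tau$, where the integral is over $I_{m-1}\cup I_m$. Since $\sum_{j\ge\max(1,x-C)}je^{-j}\le Cf(x)$, summing over $j$ gives the upper bound in~\eqref{top}.

\emph{Lower bound.} If $\gl_t\le1$ for some $t\in I_m$, then $\P(E_m)\ge c$ by Corollary~\ref{C:bounds}. Otherwise let $H:=\{t\in I_m:\gl_t\le3h\}$ and
\[
Z:=\int_H\gl_t\,1\{F_t^->b_t\}\,d\tau,\qquad S:=\int_H\gl_te^{-\gl_t}\,d\tau .
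\]
Then $\E Z\ge cS$ and $S_m\le2S+O(m^{-2})$.

For $s,t\in H$, let $x\le y$ be the two numbers $\gl_s,\gl_t$. Put $\Delta:=h|\L(t/s)|$, $\theta:=e^{-c_0\Delta}$, and $P:=\P(F_s^->b_s,\ F_t^->b_t)$. Since $x,y\le3h$, Corollary~\ref{C:bounds} and Proposition~\ref{P:main}(c) give
\[
P\le C\min\{e^{-y},\ e^{-x-(1-\theta)y}\}.
\]
There are three cases.
\begin{itemize}
\item If $\theta y\le1$, then $P\le Ce^{-x-y}$.
\item If $\theta y>1$, and either $y>2x$ or $\theta\le1/2$, then $yP\le Ce^{-x}ye^{-y/2}\le Ce^{-x}/y\le Ce^{-x}\theta$.
\item If $y\le2x$ and $\theta>1/2$, then $1-\theta\ge c_0\Delta/2$, so $yP\le Ce^{-x}xe^{-c_0x\Delta/2}$.
\end{itemize}
In every case
\[
xyP\le Cxe^{-x}\left[ye^{-y}+e^{-c_0\Delta}+xe^{-c_0x\Delta/2}\right].
\]
The last two terms in brackets have bounded integrals over $\Delta>0$. Integrating first over the time that carries the value~$y$, we get $\E Z^2\le C(S^2+S)$. Thus, if $S>0$,
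\[
\P(E_m)\ge\P(Z>0)\ge(\E Z)^2/\E Z^2\ge c\min(1,S),
\]
and~\eqref{top} follows.
\end{proof}

\subsection{Bottom boundaries}

\begin{proof}[Proof of Theorem~\ref{T:-}{\rm (c)}]
Let $E_m:=\{F_t^-\le b_t\text{ for some }t\in I_m\}$ and $U_m:=\sum_{k=1}^r\gl_{t_k}$, using the grid~\eqref{grid}. By~\eqref{reg} and the monotonicity of~$b$,
\[
\gl_t\le C\gl_{t_k}+\gL^{-3}\ \text{ on }[t_{k-1},t_k],\qquad
\gl_{t_k}\le C\gl_t+\gL^{-3}\ \text{ on }[t_k,t_ke^{1/h}].
\]
So $\sum U_m$ and $\sum S_m$ converge or diverge together. By Lemma~\ref{L:window} it remains to show that
\begin{equation}\label{bottom}
c\min(1,U_m)-O(m^{-2})\le\P(E_m)\le CU_m+O(m^{-2}).
\end{equation}
The upper bound follows from $E_m\subseteq\bigcup_k\{F^-_{t_{k-1}}\le b_{t_k}\}$, Corollary~\ref{C:bounds}, and~\eqref{reg}.

For the lower bound, Corollary~\ref{C:bounds} lets us assume that every $\gl_{t_k}<1$. Discard those $k$ with $\gl_{t_k}<\gL^{-3}$, which changes $U_m$ by $O(m^{-2})$. The remaining pairs $(t_k,b_{t_k})$ are admissible. Let $Z$ count the corresponding events $B(t_k,b_{t_k})$ that occur, and let $p_k$ be their probabilities. By Lemma~\ref{L:two},
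\[
\E Z^2\le\E Z+2\sum_{k<l}\left(e^{-c_0(l-k)}p_k+\gL^{-1/4}p_l\right)\le C\E Z .
\]
Hence $q:=\P(Z>0)\ge c\sum p_k$, and $Nq\ge cU_m-O(m^{-2})$ by~\eqref{Np}. Lemma~\ref{L:prod} now gives the lower bound in~\eqref{bottom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:-}]
Write $b_n=\L(n/v_n)$, so that $\{F_n^->b_n\}=\{M_n<v_n\}$. Let $z\in\R$. We evaluate $\gl_n$ by~\eqref{Q}.

(a)~If $v_n=(d-1)(\L_2n+\L_3n)+\kappa_d+z$, then $\gl_n\to e^{-z}$. By Theorem~\ref{T:-}(a), the variables $M_n-(d-1)(\L_2n+\L_3n)-\kappa_d$ and $G_n^+$ converge jointly to independent copies of~$G$. Now expand $\L[M_n/((d-1)\L_2n)]$ to first order; the error is $O_p((\L_3n/\L_2n)^2)$.

(b)~If $v_n=(d-1)\L_2n+(d-2)\L_3n+\kappa_d+z$, then $\gl_n\sim e^{-z}\L_2n$. The series in Theorem~\ref{T:-}(b) diverges for $z>0$ and converges for $z<0$. If $v_n=d\L_2n+z\L_3n$, then $\gl_n\asymp(\L_2n)^{d-1-z}/\L n$. The series in Theorem~\ref{T:-}(c) diverges exactly when $z\le d+1$.

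This proves the assertions about $M_n$. They show that $F_n^--\L n+\L_3n=-\L(M_n/\L_2n)$ has $\liminf$ $-\L d$ and $\limsup$ $-\L(d-1)$. Its downward steps are $o(1)$, because $F^-$ is nondecreasing. So every intermediate value is a limit point.
\end{proof}

\section{The process $W$}\label{S:W}

\begin{proof}[Proof of Theorem~\ref{T:W}{\rm (a)--(b)}]
Part~(a) is immediate from Corollary~\ref{C:-}(a).

For~(b), Corollary~\ref{C:-}(b) shows that almost surely $|F_n^--\L n+\L_3n|\le K:=1+\L d$ for all large~$n$. So, up to null sets, $\{W_n>w_n\io\}$ lies between the two events $\{F_n^+>b_n^\pm\io\}$, where $b_n^\pm:=w_n+\L n-\L_3n\pm K$. Apply~\eqref{kiefer}. When $w_n\le\L n$, its summand has the same order as the summand in~(b). When $w_n>\L n$, both are $O(n^{-3/2})$.
\end{proof}

For part~(c) we first consider a constant boundary in a single window. Let
\[
P_m(w):=\P(W_t\le w\text{ for some }t\in I_m).
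\]

\begin{lemma}\label{L:W}
If $\mu:=\mu(n_m,w)$ satisfies $h/2\le\mu\le2h$, then $P_m(w)\asymp h^2e^{-\mu}$.
\end{lemma}

\begin{proof}
Let $a$ solve $\gL^{d-1}Q(a)=1$, and put $\xi:=\gL^{d-1}e^{-w}/(d-1)!$. Then
\[
a=(d-1)(h+\L h)+O(1),\quad \xi\asymp1,\quad w=(d-1)h+O(1),\quad \xi a=\mu+O(1).
\]
For $t\in I_m$ and $a/2\le y\le a$, \eqref{Q} gives $tQ(\L(t/y)+w)=\xi y+o(1)$. So, for $0\le s'\le s\le t$,
\begin{equation}\label{max}
\P\left(X^{(i)}_+\le\L(t/y)+w\text{ for all }s'<i\le s\right)\le Ce^{-\xi y(s-s')/t}.
\end{equation}

\emph{Upper bound.} Let $s=t_{k-1}$ and $t=t_k$ be neighbors in the grid~\eqref{grid}, and let $M:=t\exp(-F_t^-)$. If $W\le w$ somewhere in $[s,t]$, then $F_s^+\le\L(t/M)+w$. Put $J:=\lceil4\L h\rceil$, and split according to whether $M\ge a$, or $a-j-1\le M<a-j$ for some $0\le j<J$, or $M<a-J$. Since $s/t\ge1-2/h$, inequalities~\eqref{harris} and~\eqref{max} bound the probability by
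\[
Ce^{-\xi a}+C\sum_{j<J}\P(M<a-j)\,e^{-\xi(a-j-1)}+\P(M<a-J).
\]
By~\eqref{Q} and Corollary~\ref{C:bounds}, $\P(M<a-j)\le C\exp(-\min(\frac12e^{j/2},4h))$ for $j\le J$. So the bound is $O(e^{-\mu})$. Now sum over the $r\asymp h^2$ values of~$k$.

\emph{Lower bound.} Let $\beta_k:=\L(t_k/a)$ and $A_k:=\{F^-_{t_k}>\beta_k,\ F^+_{t_k}\le\beta_k+w\}$. On $A_k$ we have $W_{t_k}\le w$. Since $\gl(t_k,\beta_k)=1+o(1)$, Proposition~\ref{P:main}(b) and~\eqref{max} give $\P(A_k)\asymp e^{-\mu}$. For $k<l$, apply~\eqref{max} to the observations up to time $t_k$ and, independently, to those in $(t_k,t_l]$. This yields
\[
\P(A_k\cap A_l)\le Ce^{-\mu}e^{-(1-t_k/t_l)\mu}\le Ce^{-\mu}e^{-\min(l-k,h)/4}.
\]
Thus $Z:=\sum_k1_{A_k}$ satisfies $\E Z^2\le C\E Z$, and $P_m(w)\ge\P(Z>0)\ge ch^2e^{-\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:W}{\rm (c)}]
Let $E_m:=\{W_n\le w_n\text{ for some }n\in I_m\}$ and
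\[
\sigma_m(w):=\sum_{n_m\le n<n_{m+1}}\frac{\L_2n}{n}\,e^{-\mu(n,w)}.
\]
Then $P_m(w_{n_m})\le\P(E_m)\le P_m(w_{n_{m+1}})$. Likewise the $m$th block of the series in~(c) lies between $\sigma_m(w_{n_m})$ and $\sigma_m(w_{n_{m+1}})$.

For $n\in I_m$ we have $\mu(n,w)=(1+O(h/\gL))\mu(n_m,w)$. So $\sigma_m(w)$, like $P_m(w)$, has order $h^2e^{-\mu}$ when $\mu=\mu(n_m,w)\in[h/2,2h]$. By monotonicity in~$w$, both are $O(h^2\gL^{-2})$ when $\mu>2h$, and this bound is summable in~$m$.

Write $h_m:=\L_2n_m$ and $\mu_m:=\mu(n_m,w_{n_m})$. If $\mu_m\ge0.6h_m$ for all large~$m$, it follows that $\sum\P(E_m)$ and the series in~(c) both converge or diverge with $\sum h_m^2e^{-\mu_m}$.

Otherwise $\mu_m<0.6h_m$ for infinitely many~$m$. Fix $\eps>0$ with $(1+\eps)^{d-1}<7/6$. For such $m$, if large, and for $m\le k\le(1+\eps)m$, we have $\mu_k\le\mu(n_k,w_{n_m})\le0.7h_k$. Hence $P_k(w_{n_k})$ and $\sigma_k(w_{n_k})$ are at least $m^{-0.8}$, and both series diverge.

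In either case Lemma~\ref{L:window} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:W}]
For $w_n=d\L_2n+z\L_3n$, the series in Theorem~\ref{T:W}(b) diverges exactly when $z\le2$. For $w_n=(d-1)\L_2n-\L((d-2)!)+z\L_3n/\L_2n$ we have $\mu(n,w_n)=\L_2n+(1-z)\L_3n+o(1)$. So the series in Theorem~\ref{T:W}(c) diverges exactly when $z\ge-1$.
\end{proof}

\section{Record counts}\label{S:counts}

The next result is proved for $d\ge5$ in \cite[Theorem~4.2(c)]{FN} and conjectured for $d=2,3,4$ in \cite[Remark~4.3(b)]{FN}. Its proof does not use the preceding sections.

\begin{theorem}\label{T:r}
For every $d\ge2$ we have $r_n/(\L n)^{d-1}\to1/(d-1)!$ almost surely.
\end{theorem}

\begin{proof}
By~\cite{Bai}, $\E r_n\sim(\L n)^{d-1}/(d-1)!$ and $\Var r_n=O((\L n)^{d-1})$. Fix $0<\eps<1/4$, and let $k_j:=\lceil(1+\eps)^j\rceil$ and $\rho_j:=\E r_{k_j}$. Then $\rho_j$ has order $j^{d-1}$, and
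\begin{equation}\label{sub}
\sum_j\P(|r_{k_j}-\rho_j|>\eps\rho_j)<\infty .
\end{equation}
For $d\ge3$ this is Chebyshev's inequality. For $d=2$ it is Chernoff's bound, since $r_n$ is then distributed as a sum of independent Bernoulli$(1/i)$ variables, $i\le n$.

Let $j$ be large and $k_j\le n\le k_{j+1}$. Let $H_n$ count the current records at time~$n$ that have index at most~$k_j$. Then $H_n\le r_i$ for $k_j\le i\le n$. Let $\mathcal G_n$ be the $\sigma$-field generated by the unordered set of the first $n$ observations and by all the later observations. Given $\mathcal G_n$, the variable $H_n$ is hypergeometric with $r_n$ draws and mean at least $(1-\eps)r_n$. By Hoeffding's inequality~\cite{Hoeffding},
\begin{equation}\label{hyp}
\P(H_n<(1-2\eps)r_n\mid\mathcal G_n)\le e^{-2\eps^2r_n}.
\end{equation}
Take $n=k_{j+1}$ and use~\eqref{sub}. Outside events of summable probability, we get $r_i\ge(1-2\eps)(1-\eps)\rho_{j+1}$ for all $i\in[k_j,k_{j+1}]$.

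For the other direction, let $\zeta$ be the last $n\in[k_j,k_{j+1}]$, if there is one, with $(1-2\eps)r_n>(1+\eps)\rho_j$. Then $\{\zeta=n\}\in\mathcal G_n$. On this event, \eqref{hyp} shows that $r_{k_j}\ge H_n>(1+\eps)\rho_j$ with conditional probability at least $1/2$. So $\zeta$ exists with probability at most $2\P(r_{k_j}>(1+\eps)\rho_j)$, which is summable.

Finally apply the first Borel--Cantelli lemma, note that $\rho_{j+1}/\rho_j\to1$, and let $\eps\downarrow0$.
\end{proof}

\section{Time change}\label{S:time}

Let $T_m$ be the time of the $m$th record, and let $\tW_m:=W_{T_m}$. By \cite[Example~5.2]{FN}, Theorem~\ref{T:r} is equivalent to $r_{T_m}\sim(d!\,m)^{1-1/d}/(d-1)!$ a.s., which therefore holds for all $d\ge2$. For the width, \cite[Theorem~5.6]{FN} states that $\tW_m/\L m$ almost surely has $\liminf$ $1-d^{-1}$ and $\limsup$ $1$. We can now supply the next term on each side.

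\begin{theorem}
For every $d\ge2$, almost surely,
\begin{gather*}
\liminf\,[\tW_m-(1-d^{-1})\L m]=(1-d^{-1})\L(d!)-\L((d-2)!),\\
\limsup\frac{\tW_m-\L m}{\L_2m}=2 .
\end{gather*}
\end{theorem}

\begin{proof}
We have $W_n=\tW_m$ with $m=R_n$, and $R_n$ runs through all the positive integers. By \cite[Theorem~4.2(a)]{FN}, $R_n\sim(\L n)^d/d!$ a.s. Hence $\L_2n=d^{-1}\L(d!\,m)+o(1)$ and $\L_3n=\L_2m+O(1)$ a.s. Substitute these into Corollary~\ref{C:W}.
\end{proof}

\end{document}
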